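\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}

\title{Computing adjoints of hypersurfaces using periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the adjoint polynomials of an arbitrarily singular hypersurface of degree $d$ in $\PP^n$, with integer coefficients of $h$ bits, in deterministic time $(d+n)^{O(n)}h^{O(1)}$. The algorithm uses no resolution of singularities, no normalization and no Gr\"obner basis. The same bound holds for all multiplier ideals and jumping numbers, for the geometric genus, and for the other Hodge numbers $h^{p,0}$ of a smooth model. The proof rests on the growth of periods in a pencil of smooth hypersurfaces.
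\end{abstract}

\section{Introduction}

Adjoint polynomials describe the regular differential forms on a smooth model of a singular hypersurface. Weimann \cite{W} showed that for plane curves they solve the recombination problem of bivariate factorization, and asked how fast the required adjoints can be found. The obstacle he points out is that adjoints are obtained by resolving the singularities. For curves, resolution takes polynomial time \cite{Ko,PW}. As the dimension grows, the obstacle becomes much more serious. In this article we remove it: in every dimension, adjoints can be computed by linear algebra on \emph{smooth} hypersurfaces, at the usual singly exponential cost of elimination theory.

\medskip
\noindent\textbf{Main results.} Let $n\ge2$ and let $F\in\ZZ[x_0,\dots,x_n]$ be a form of degree $d\ge1$ whose coefficients have at most $h$ bits. Let $X\subset\PP^n$ be the complex hypersurface $F=0$. When $F$ is square-free, let $\wt X$ be the disjoint union of smooth projective models of the components of $X$, and let $\Adj=\bigoplus_m\Adj(m)$ be the homogeneous ideal of adjoint polynomials (see Section \ref{S2}). We assume nothing about the singularities. Costs are counted in bit operations, and all constants in exponents are absolute.

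\begin{thm}\label{T1}
There is a deterministic algorithm which, given a square-free $F$, computes generators of $\Adj$ in time
\[
(d+n)^{O(n)}h^{O(1)}.
\]
In particular, it decides in that time whether $X$ is normal with rational singularities.
\end{thm}

The form $F$ has $\binom{d+n}{n}\ge(d/n)^n$ coefficients. So for $d\ge n^2$ the cost is polynomial in the dense size of the input, with an exponent independent of the dimension. The algorithm also finds the multiplier ideals.

\begin{thm}\label{T2}
There is a deterministic algorithm which, given any $F$, computes in time $(d+n)^{O(n)}h^{O(1)}$ the log canonical threshold of $F$, all its jumping numbers in $(0,1)$, and generators of all the multiplier ideals $\mathcal J(F^c)$, $0<c<1$. The jumping numbers have denominators at most $2(2d+n)^{2n}$.
\end{thm}

The range $c\ge1$ follows from $\mathcal J(F^{c})=F\cdot\mathcal J(F^{c-1})$. In \cite{W}, the adjoints of a curve give the number of its absolute components. In higher dimension they give a whole series of birational invariants.

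\begin{thm}\label{T3}
Given a square-free $F$, the numbers $h^{p,0}(\wt X)=\dim H^0(\wt X,\Omega^p)$, $0\le p\le n-1$, can be computed deterministically in time $(d+n)^{O(n)}h^{O(1)}$.
\end{thm}

These include the number of absolute factors of $F$, the irregularity and the geometric genus. By projection, the result extends to all varieties.

\begin{cor}\label{C4}
Let $V\subset\PP^N$ be defined by forms over $\ZZ$ of degrees at most $d\ge2$ and of total bit size $L$. The numbers $h^{p,0}$ of smooth models of all the $\QQ$-irreducible components of $V$ can be computed deterministically in time $d^{O(N^2)}L^{O(1)}$.
\end{cor}

As far as we know, no singly exponential bound has been published for computing adjoint ideals or multiplier ideals. Beck and Schicho \cite{BS} compute adjoints from a formal desingularization, which beyond surfaces they derive from a general resolution algorithm. The bound for resolution in \cite{BGMW} lies in the Grzegorczyk class $\mathcal E^{n+3}$. Shibuta \cite{Sh} and Berkesch--Leykin \cite{BL} compute multiplier ideals without resolution, through Gr\"obner bases in Weyl algebras. The general degree bounds for such bases are doubly exponential \cite{AL}.

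Our results have two limits. The exponents are large, so for $n=2$ we do not improve the cost of bivariate factorization. And we treat ordinary adjoints only, not the higher adjoints that give the plurigenera.

\medskip
The proof uses the pencil $F^k=tG$, with $G$ smooth. A form $H$ of the right degree defines a holomorphic differential on the smooth members. For general $G$, we show that $H$ is an adjoint exactly when the periods of this differential, suitably normalized, are $O(t^{1/k})$. The periods satisfy a linear differential system of singly exponential size, and the growth condition can be read from one constant matrix attached to it. Finally, a bad $G$ only gives a space that is too small, and we show that it can always be improved by a small explicit move. This makes the algorithm deterministic.

The link between asymptotics of integrals and numerical data of a resolution goes back to Malgrange \cite{Ma} and Varchenko \cite{Va}. Its forms in terms of $D$-modules are due to Budur and Saito \cite{BuS} for multiplier ideals, and to Olano \cite{Ol} for the adjoint ideal. We prove directly the global statement that we need. The differential system comes from the Griffiths--Dwork method \cite{Gri}, whose cost is studied in \cite{BLS}, and we saturate a lattice as G\'erard and Levelt do \cite{GL}. Replacing a general choice by successive improvements is in the spirit of Chistov \cite{Ch2}.

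\medskip
\noindent\textbf{Organization.} Section \ref{S2} recalls the definitions and reduces the problem to a single degree. Section \ref{S3} relates adjoints to the growth of periods, and Section \ref{S4} turns that growth into linear algebra. Section \ref{S5} explains how to choose the pencil. The theorems are proved in Section \ref{S6}, and Section \ref{S7} concludes.

\section{Adjoints and valuations}\label{S2}

Let $S_m$ be the space of complex forms of degree $m$ in $x_0,\dots,x_n$. Resolutions appear in our proofs, but never in the algorithms.

\subsection{Definitions}

A \emph{valuation} $v$ is the order of vanishing along a prime divisor $E$ on a smooth projective birational model $\pi:Y\to\PP^n$. We often identify $v$ with $E$. It is \emph{exceptional} if its centre $\pi(E)$ has codimension at least two. We write $a(v)$ for one plus the multiplicity of $E$ in $K_{Y/\PP^n}$, and $v(H)$ for the multiplicity of $E$ in the pull-back of the divisor of a form $H$. For $c>0$, put
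\begin{align*}
J_c(m)&=\{H\in S_m:\ a(v)+v(H)>c\,v(F)\ \text{ for all } v\},\\
\Adj(m)&=\{H\in S_m:\ a(v)+v(H)>v(F)\ \text{ for all exceptional } v\}.
\end{align*}
These are the sections of degree $m$ of the multiplier ideal $\mathcal J(F^c)$ and of the adjoint ideal $\adj(X)$ \cite[\S\S9.2, 9.3.E]{La}. For $n=2$, the second is the space of adjoints used in \cite{W}. Everything we say about adjoints assumes that $F$ is square-free, and is to be omitted otherwise.

A \emph{resolution} of a form $P$ is a composite $\pi:Y\to\PP^n$ of blow-ups with smooth centres with two properties. The exceptional locus and the preimage of $\{P=0\}$ together form a simple normal crossing divisor, and the strict transform of the reduced hypersurface $\{P=0\}$ is smooth. Resolutions exist by Hironaka's theorem, and we may require in addition that a given rational function become a morphism $Y\to\PP^1$. We use the following standard fact several times.

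\begin{lem}\label{snc}
Let $\lambda(v)=a(v)-\sum r_iv(P_i)$, with $r_i$ real and $P_i$ nonzero forms. Let $\sum E_j$ be a simple normal crossing divisor on a model $Y$, containing the exceptional locus and the preimages of the $\{P_i=0\}$. Suppose that $\lambda(E_j)\ge0$ for all $j$. Then $\lambda(v)\ge0$ for all $v$. If $\lambda(v)=0$, the centre of $v$ on $Y$ is a component of an intersection of one or more divisors $E_j$ with $\lambda(E_j)=0$.
\end{lem}

\begin{proof}
We have $\lambda(v)=a'(v)+\sum_jv(E_j)\lambda(E_j)$, where $a'$ is the log discrepancy for the pair $(Y,\sum E_j)$. The number $a'(v)$ is nonnegative, and vanishes only if the centre of $v$ is a stratum of $\sum E_j$ \cite[\S2.3]{KM}.
\end{proof}

For instance, to prove that $H$ is an adjoint it suffices to test the exceptional divisors of one resolution of $FH$. Indeed, on any other divisor $a(v)+v(H)-v(F)\ge0$, with equality only for components of the strict transform $\wt X$ of $X$, and these are disjoint.

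\subsection{One degree is enough}

Let $\nu:\wt X\to\PP^n$ be the natural map and put $\omega(j)=\omega_{\wt X}\otimes\nu^*\OO(j)$. By \cite[Proposition 9.3.48]{La} there is an exact sequence
\begin{equation}\label{adjseq}
0\longrightarrow\OO_{\PP^n}(j-n-1)\stackrel{F}{\longrightarrow}\adj(X)(d-n-1+j)\longrightarrow\nu_*\omega(j)\longrightarrow0,
\end{equation}
and $\adj(X)$ is trivial if and only if $X$ is normal with rational singularities. The vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg give
\begin{equation}\label{van}
H^i(\PP^n,\nu_*\omega(j))=H^i(\wt X,\omega(j))=0\qquad(i\ge1,\ j\ge1).
\end{equation}

\begin{lem}\label{onedegree}
Let $I$ be $\Adj$ or $J_c$ with $0<c<1$. Then $I$ is generated in degrees at most $d$. For $m\le e$,
\[
I(m)=\{H\in S_m:\ x_i^{e-m}H\in I(e)\text{ for }i=0,\dots,n\}.
\]
\end{lem}

\begin{proof}
Let $\mathcal I$ be the corresponding sheaf. For $1\le i\le n$ we have $H^i(\mathcal I(d-i))=0$. This follows from (\ref{adjseq}) and (\ref{van}) with $j=n+1-i$ in the first case, and from Nadel's vanishing theorem \cite[Theorem 9.4.8]{La} in the second. So $\mathcal I$ is $d$-regular, which gives the first assertion. The second holds because every $v$ satisfies $v(x_i)=0$ for some $i$.
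\end{proof}

\section{Detecting adjoints using periods}\label{S3}

Let $k$ be the least integer such that $kd\ge d+n+1$, and put
\[
D=kd,\qquad e=D-n-1.
\]
Then $k\ge2$, $e\ge d$ and $D\le2d+n$. By Lemma \ref{onedegree}, it is enough to compute our ideals in degree $e$.

Call $G\in S_D$ \emph{smooth} if its partial derivatives have no common zero in $\PP^n$. Such a form is irreducible, so it is prime to $F$. Fix a smooth $G$. The hypersurface $X_t=\{F^k=tG\}$ is smooth for all but finitely many $t$. Let $\Omega=\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$. Each $H\in S_e$ gives a holomorphic $(n-1)$-form on $X_t$,
\[
\psi_H(t)=t\,\Res_{X_t}\frac{H\,\Omega}{F^k-tG}.
\]
Its \emph{periods} are its integrals over locally constant classes $\gamma_t\in H_{n-1}(X_t,\CC)$, for small real $t>0$. All estimates refer to $t\to0^+$. We define subspaces of $S_e$ by
\begin{align*}
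J_c^G&=\{H:\text{ all periods of $\psi_H$ are }o(t^{c/k})\}\qquad(0<c\le1),\\
\Adj^G&=\{H:\text{ all periods of $\psi_H$ are }O(t^{1/k})\}.
\end{align*}

Fix $H\ne0$ in $S_e$, and regard $t=F^k/G$ also as a rational function. For a valuation $v$ and $c>0$, put $b(v)=a(v)+v(H)-v(G)$ and
\begin{equation}\label{lambda}
\lambda_c^G(v)=b(v)-\frac ck\,v(t)=a(v)+v(H)-c\,v(F)-\Big(1-\frac ck\Big)v(G).
\end{equation}
Since $G$ is smooth, Lemma \ref{snc} applied on $\PP^n$ gives $a(v)>v(G)$, except for the divisor $\{G=0\}$ itself. There $b(v)\ge0$ and $v(t)=-1$. Hence
\begin{equation}\label{outside}
\lambda_c^G(v)>0\quad\text{whenever } v(t)\le0 .
\end{equation}
Let $\pi:Y\to\PP^n$ be a resolution of $FGH$ on which $t$ is a morphism. Write $\sum N_jE_j$ for the fibre $t=0$, and set
\[
b_j=b(E_j)>0,\qquad \alpha=\min_j b_j/N_j,\qquad c_G(H)=k\alpha.
\]
Call $E_j$ \emph{minimal} if $b_j/N_j=\alpha$. By (\ref{outside}) and Lemma \ref{snc},
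\begin{equation}\label{threshold}
\lambda_c^G\ge0\text{ everywhere}\iff c\le c_G(H),\qquad
\lambda_c^G>0\text{ everywhere}\iff c<c_G(H).
\end{equation}
In particular $c_G(H)$ does not depend on $Y$. The next result is the key one.

\begin{prop}\label{growth}
The periods of $\psi_H$ are all $O(t^{\alpha}|\log t|^{n-1})$, and they are not all $o(t^\alpha)$. They are all $O(t^\alpha)$ if and only if the minimal components are pairwise disjoint.
\end{prop}

\begin{proof}
For small $t\ne0$, the fibre $Y_t$ is smooth and maps birationally onto $X_t$. This map is surjective on homology, so we may compute the periods on $Y_t$. The $n$-form $\Theta=\pi^*(H\Omega/G)$ has order $b(E)-1$ along each prime divisor $E$. So it is holomorphic off the fibre $t=\infty$. The pull-back of $\psi_H(t)$ to $Y_t$ is the quotient of $\Theta$ by $dt/t$.

Near a point of the fibre $t=0$, choose algebraic local coordinates adapted to the normal crossing divisor. After multiplying one of them by a root of a unit, and renumbering the components, we have $t=z_1^{N_1}\cdots z_r^{N_r}$. On a small closed polydisc $U$ of radius at most $1$, we then have
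\begin{equation}\label{local}
\psi_H=g(z)\,z_1^{b_1}\cdots z_r^{b_r}\,\frac{dz_2}{z_2}\wedge\dots\wedge\frac{dz_r}{z_r}\wedge dz_{r+1}\wedge\dots\wedge dz_n
\end{equation}
with $g$ holomorphic. Any of the first $r$ coordinates can play the role of $z_1$. The coordinates are semialgebraic functions. With $\epsilon_j=b_j-\alpha N_j\ge0$, we have on $Y_t\cap U$
\[
|z_1^{b_1}\cdots z_r^{b_r}|=t^\alpha\prod_{j\le r}|z_j|^{\epsilon_j},\qquad t\le|z_j|\le1\quad(j\le r).
\]

\emph{Upper bounds.} Finitely many such polydiscs cover $Y_t$ for all small $t$. By Hardt's theorem, the family $Y_t$ is semialgebraically trivial over a small real interval $(0,t_0]$ \cite[\S9.3]{BCR}. Triangulating one fibre, we represent a basis of homology by cycles $\gamma_t$ whose simplices vary in semialgebraic families.

Fix $U$, numbered so that $\epsilon_1$ is the least of the $\epsilon_j$. In (\ref{local}), write $dz_j/z_j=d|z_j|/|z_j|+i\,d\arg z_j$ for $j\le r$, and split $dz_j$ into real and imaginary parts for $j>r$. This gives $2^{n-1}$ terms. Each term selects one real function of each of $z_2,\dots,z_n$, and so defines a semialgebraic map from $\gamma_t\cap U$ to a product of $n-1$ intervals and circles. The number of isolated points in a fibre of this map is bounded independently of $t$. By the area formula, the integral of the absolute value of the term is at most a constant times $t^\alpha$ times a product of $n-1$ factors. Each factor is either bounded or equal to
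\[
\int_t^1\rho^{\epsilon_j-1}\,d\rho\qquad\text{for some } 2\le j\le r.
\]
This integral is bounded if $\epsilon_j>0$, and equals $|\log t|$ if $\epsilon_j=0$. The first bound follows. If the minimal components are disjoint, then $\epsilon_j>0$ for $2\le j\le r$, and the periods are $O(t^\alpha)$.

\emph{Lower bounds.} The squared norm $\|\psi_H\|^2=|\int_{Y_t}\psi_H\wedge\overline{\psi_H}|$ is a fixed Hermitian form in the periods over a basis of cycles. It is also the integral of a nonnegative density, so we can bound it from below on one polydisc. At a general point of a minimal component we have $r=1$ and $g(0)\ne0$. Hence $\|\psi_H\|^2\ge\kappa\,t^{2\alpha}$ with $\kappa>0$, and the periods are not all $o(t^\alpha)$.

Suppose that two minimal components meet. At a general point of their intersection we have $r=2$, $\epsilon_1=\epsilon_2=0$ and $g(0)\ne0$. On $Y_t\cap U$, the coordinate $z_2$ covers an annulus with fixed outer radius and with inner radius $O(t^{1/N_2})$. Integrating $|dz_2/z_2|^2$ over it gives $\|\psi_H\|^2\ge\kappa'\,t^{2\alpha}|\log t|$ with $\kappa'>0$. So the periods are not all $O(t^\alpha)$.
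\end{proof}

\begin{cor}\label{compare}
Let $G$ be smooth, $0\neq H\in S_e$ and $0<c\le1$.
\begin{enumerate}
\item[(i)] $H\in J_c^G$ if and only if $c<c_G(H)$. In particular $J_c^G\subset J_c(e)$.
\item[(ii)] If $H\in\Adj^G$, then $c_G(H)\ge1$ and $H\in\Adj(e)$.
\item[(iii)] If $c_G(H)\ge1$ and $\lambda_1^G(v)>0$ for all exceptional $v$, then $H\in\Adj^G$.
\end{enumerate}
\end{cor}

\begin{proof}
Point (i) follows from Proposition \ref{growth}, (\ref{lambda}) and (\ref{threshold}). Point (iii) is clear if $c_G(H)>1$. If $c_G(H)=1$, its hypothesis says that the minimal components are components of the smooth variety $\wt X$. They are disjoint, and Proposition \ref{growth} applies.

Now let $H\in\Adj^G$. Proposition \ref{growth} gives $c_G(H)\ge1$. The rational section $\Xi=\pi^*(H\Omega/F)$ of $\omega_Y\otimes\pi^*\OO(D-d)$ has order
\[
a(v)+v(H)-v(F)-1\ \ge\ \lambda_1^G(v)-1\ \ge\ -1
\]
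along each prime divisor $v$ of $Y$. So its poles are simple, and each of them satisfies $\lambda_1^G(v)=0$. If there is a pole, it follows from (\ref{outside}) and (\ref{threshold}) that $c_G(H)=1$ and that all poles are minimal components. By Proposition \ref{growth} they are pairwise disjoint.

Suppose that an exceptional divisor $E$ is a pole. The residue of $\Xi$ along $E$ is then a nonzero regular section of $\omega_E\otimes\pi^*\OO(D-d)$. But $E$ maps birationally onto a projective bundle over the centre of one of the blow-ups. A general fibre of $E$ over this centre is a smooth projective rational variety of positive dimension, and $\pi$ contracts it. The residue would restrict to a nonzero canonical form on this fibre, which is impossible. So $a(v)+v(H)>v(F)$ for all exceptional divisors of $Y$, and $H$ is an adjoint.
\end{proof}

\noindent\textbf{Example.} Let $X$ be an irreducible plane curve with a single singular point $p$. Take $G$ general and $H(p)\ne0$, so that $H$ is not an adjoint. If $p$ is an ordinary cusp, the third exceptional curve has $b/N=5/(6k)$, and some period has order $t^{5/(6k)}$. If $p$ is a node, the exceptional curve has $b/N=1/k$, like $\wt X$, and the two curves meet. Some period then contains $t^{1/k}\log t$. Thus both the exponents and the logarithms must be computed.

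\section{Relations with the Gauss--Manin connection}\label{S4}

Let $K\subset\CC$ be a field containing the coefficients of the smooth form $G$, and put $Q=F^k-tG$. Let $\mathcal H$ be the quotient of the space of forms of degree $(n+1)D-n-1$ over $K(t)$ by the span of the forms
\begin{equation}\label{relations}
Q\,\partial_iB-n\,B\,\partial_iQ,\qquad \deg B=nD-n,\quad 0\le i\le n.
\end{equation}
A form $P$ stands for the differential $P\Omega/Q^{n+1}$. We recall two classical facts.

First, by Griffiths \cite[\S4]{Gri}, for all but finitely many values of $t$ the space $\mathcal H$ specializes to $H^n(\PP^n\setminus X_t,\CC)$, which the residue map embeds in $H^{n-1}(X_t,\CC)$. Its dimension $\mu$ depends only on $n$ and $D$, and $\mu\le D^n$. It is spanned by differentials with poles of order $n$, that is, by the classes $[QP']$ with $P'$ a monomial. The form $\psi_H$ corresponds to $[tHQ^n]$. The derivation $\theta=t\,d/dt$ acts on $\mathcal H$, compatibly with periods, by the Leibniz rule and
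\begin{equation}\label{theta}
\theta[QP']=[n\,t\,GP'].
\end{equation}

Second, by the regularity and monodromy theorems \cite{De}, each period of an element of $\mathcal H$ is a convergent series
\[
\sum_\alpha t^\alpha p_\alpha(\log t).
\]
Here the $p_\alpha$ are polynomials of bounded degree, and the \emph{exponents} $\alpha$ are rational and bounded below. Each $\exp(2\pi i\alpha)$ is an eigenvalue of the monodromy, a rational matrix of size $\mu$. So the denominator $N$ of $\alpha$ satisfies $\varphi(N)\le\mu$, whence
\begin{equation}\label{den}
N\le2\mu^2.
\end{equation}
By Proposition \ref{growth}, the least exponent in the periods of $\psi_H$ is $c_G(H)/k>0$.

Let $O=K[t]_{(t)}$, and let $\Lambda\subset\mathcal H$ be the $O$-module generated by the $\theta^j\psi_H$, where $j\ge0$ and $H$ runs over the monomials of degree $e$. By Fuchs' criterion, the monic operator of least order in $\theta$ that kills $\psi_H$ has its coefficients in $O$. So the elements with $j<\mu$ already generate $\Lambda$. The module $\Lambda$ is free and stable under $\theta$, and its elements have only positive exponents. Put
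\[
W=\Lambda/t\Lambda.
\]
Let $R$ be the $K$-linear endomorphism of $W$ induced by $\theta$, and let $\iota(H)\in W$ be the class of $\psi_H$. We extend scalars to $\CC$ and denote by $W_\alpha$ the generalized eigenspaces of $R$.

\begin{prop}\label{residue}
The eigenvalues of $R$ are positive rational numbers, and for $0<c\le1$
\[
J_c^G=\iota^{-1}\Big(\bigoplus_{\alpha>c/k}W_\alpha\Big),\qquad
\Adj^G=\iota^{-1}\Big(\ker(R-1/k)\oplus\bigoplus_{\alpha>1/k}W_\alpha\Big).
\]
\end{prop}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_r)^T$ be a basis of $\Lambda$ and write $\theta\xi=M\xi$, where $M$ has entries in $O$. Then $W$ is the space of row vectors, and $R$ is right multiplication by $M(0)$. The period vectors $p=\int_\gamma\xi$ solve $\theta p=Mp$. They give all the solutions, since the $\xi_i$ are independent in cohomology for general $t$.

The initial term $t^\alpha p_\alpha(\log t)$ of a nonzero solution solves the constant system $\theta p=M(0)p$. The initial terms with a given exponent $\alpha$ form, together with $0$, a vector space, and the dimensions of these spaces add up to $r$. So they exhaust the solutions of the constant system. Thus every eigenvalue $\alpha$ of $M(0)$ is an exponent, hence a positive rational number. Moreover, if $y\ne0$ is a generalized column eigenvector for $\alpha$, then $t^{M(0)}y$ is the initial term of a period vector.

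For an element of $\Lambda$, list its periods over a basis of cycles and keep only the terms with exponent at most $1$. This operation kills $t\Lambda$. So it defines a linear map $\tau$ on $W$, and $\tau R=\theta\tau$. It follows that $\tau$ maps $W_\alpha$ into $t^\alpha\CC[\log t]^\mu$, and kills $W_\alpha$ if $\alpha>1$.

For $\alpha\le1$, the map $\tau$ is injective on $W_\alpha$. Indeed, given $0\ne\eta\in W_\alpha$, choose a generalized column eigenvector $y$ for $\alpha$ with $\eta y\ne0$, and a period vector $p$ with initial term $t^{M(0)}y$. The term of exponent $\alpha$ in $\eta p$ is $\eta\,t^{M(0)}y\ne0$.

Consequently, for $\alpha\le1$, the exponent $\alpha$ occurs in a period of $\psi_H$ if and only if the component $\eta$ of $\iota(H)$ in $W_\alpha$ is nonzero. The corresponding terms are free of logarithms if and only if $(\theta-\alpha)\tau(\eta)=0$, that is, if and only if $\eta\in\ker(R-\alpha)$. Both formulas follow.
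\end{proof}

Each space in Proposition \ref{residue} is the kernel of $\beta(R)\circ\iota$ for a polynomial $\beta\in\QQ[T]$. If $\prod(T-\alpha)^{m_\alpha}$ is the characteristic polynomial of $R$, we take respectively
\begin{equation}\label{beta}
\beta=\prod_{\alpha>c/k}(T-\alpha)^{m_\alpha},\qquad
\beta=(T-1/k)\prod_{\alpha>1/k}(T-\alpha)^{m_\alpha}.
\end{equation}
At most $\mu+2$ polynomials $\beta$ arise. This gives the following algorithm.

\medskip
\noindent\textbf{Algorithm 1 (one pencil).}

\noindent\textbf{Input:} $F$, and a smooth form $G$ of degree $D$ with integer coefficients.

\noindent\textbf{Output:} Bases of $\Adj^G$ and of the $J_c^G$, with the values of $c$ at which $J_c^G$ changes.

\begin{itemize}
\item Step 1. Extract a basis of the span of the relations (\ref{relations}), with $B$ a monomial. Complete it by forms $QP'$ to a basis of all forms of degree $(n+1)D-n-1$. The chosen classes $[QP']$ are a basis of $\mathcal H$.
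\item Step 2. Using (\ref{theta}), compute the coordinates of $\theta^j\psi_H$ for $j\le\mu$ and all monomials $H$ of degree $e$.
\item Step 3. Select a basis $\xi$ of $\Lambda$ among these vectors with $j<\mu$.
\item Step 4. Express the $\theta\xi_i$ and the $\psi_H$ in this basis, and set $t=0$. This gives $R$ and $\iota$.
\item Step 5. Find the eigenvalues of $R$ and return the kernels of the maps $\beta(R)\circ\iota$.
\end{itemize}

\begin{prop}\label{algo1}
Algorithm 1 is correct. It runs in time $D^{O(n)}h_1^{O(1)}$, where $h_1$ bounds the bit size of the coefficients of $F$ and $G$.
\end{prop}

\begin{proof}
Correctness follows from Proposition \ref{residue}. There are at most $\binom{(n+1)D}{n}\le(5D)^n$ monomials of each degree involved. Ranks, minors and solutions of linear systems over $\QQ(t)$ are computable in time polynomial in the dimensions, degrees and bit sizes. This covers Steps 1 and 4.

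\emph{Step 2.} Let $q\in\ZZ[t]$ be the determinant of the basis found in Step 1. By Cramer's rule, the matrix of $\theta$ on the basis of $\mathcal H$ is $C/q$ with $C$ polynomial, and the coordinates of the $\psi_H$ also have denominator $q$. The operator $\theta$ sends a coordinate vector $y/q^j$ to
\[
\big(q\,t\,y'-j\,t\,q'y+yC\big)/q^{j+1}.
\]
So degrees and bit sizes grow additively, by $D^{O(n)}h_1^{O(1)}$ at each of the $\mu$ iterations.

\emph{Step 3.} We run Gaussian elimination on the rows, always choosing as pivot an entry of least $t$-adic order among the remaining rows. All multipliers then lie in $O$. So the original rows in which pivots were chosen form an $O$-basis of $\Lambda$. All intermediate entries are quotients of minors, and have polynomial size.

\emph{Step 5} consists of finding the rational roots of one polynomial, and of linear algebra over $\QQ$.
\end{proof}

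\section{Moving the pencil}\label{S5}

By Corollary \ref{compare}, Algorithm 1 returns subspaces of the spaces we want. Call a smooth form $G$ \emph{good} if $\Adj^G=\Adj(e)$ and $J_c^G=J_c(e)$ for all $0<c<1$. We will find a good form by a sequence of moves
\[
G\ \longmapsto\ G_{u,w}=G+u\,\ell_w^D,\qquad \ell_w=x_0+wx_1+\dots+w^nx_n .
\]

\begin{lem}\label{move}
Let $G$ be smooth, $0<c\le1$, and let $0\ne H\in S_e$ satisfy $c_G(H)\ge c$. For all but finitely many $w\in\CC$, and then for all but finitely many $u\in\CC$, the form $G'=G_{u,w}$ is smooth and has the following properties.
\begin{enumerate}
\item[(i)] If $H\in J_c(e)$, then $H\in J_c^{G'}$.
\item[(ii)] If $c=1$ and $H\in\Adj(e)$, then $H\in\Adj^{G'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{threshold}), $\lambda_c^G\ge0$ everywhere. Call $v$ \emph{critical} if $\lambda_c^G(v)=0$. By Lemma \ref{snc}, the critical valuations have only finitely many centres on $\PP^n$. A point of $\PP^n$ lies on at most $n$ of the hyperplanes $\ell_w=0$. So for all but finitely many $w$, we have $v(\ell_w)=0$ for every critical $v$. Fix such a $w$.

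Let $\pi:Y\to\PP^n$ be a resolution of $FGH\ell_w$ on which $G/\ell_w^D$ is a morphism. Let $\sum E_j$ be its whole normal crossing divisor, with valuations $v_j$. For all but finitely many $u$, the form $G'$ is smooth and, by Bertini's theorem, its divisor pulls back to
\[
Z+\sum_j\min\big(v_j(G),\,D\,v_j(\ell_w)\big)E_j,
\]
where $Z$ is smooth, contains no $E_j$, and $Z+\sum E_j$ has simple normal crossings. We evaluate $\lambda_c^{G'}$ on the components of this divisor.
\begin{itemize}
\item On a component of $Z$, it equals $c/k>0$.
\item If $v_j$ is not critical, then $v_j(G')\le v_j(G)$ gives $\lambda_c^{G'}(v_j)\ge\lambda_c^G(v_j)>0$.
\item If $v_j$ is critical, then $v_j(G')=0$, so $\lambda_c^{G'}(v_j)=a(v_j)+v_j(H)-c\,v_j(F)$.
\end{itemize}
In case (i) the last quantity is positive. So $\lambda_c^{G'}>0$ everywhere by Lemma \ref{snc}, and we conclude by (\ref{threshold}) and Corollary \ref{compare}(i).

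In case (ii) it is nonnegative, and can vanish only on components of $\wt X$. These are disjoint. By Lemma \ref{snc}, $\lambda_1^{G'}$ is nonnegative everywhere and positive on all exceptional valuations. We conclude by Corollary \ref{compare}(iii).
\end{proof}

To measure progress, let $\mathcal Q$ be the set of rational numbers $c\in(0,1)$ such that $c/k$ has denominator at most $2\mu^2$. By (\ref{den}), every value $c_G(H)<1$ lies in $\mathcal Q$. Define the \emph{score} of a smooth form by
\[
\Pi(G)=\dim\Adj^G+\sum_{c\in\mathcal Q}\dim J_c^G .
\]
It is an integer between $0$ and $(4\mu^4+1)\dim S_e=D^{O(n)}$, and Algorithm 1 computes it.

\begin{cor}\label{improve}
If a smooth form $G$ is not good, then $G_{u,w}$ is smooth and $\Pi(G_{u,w})>\Pi(G)$ for all $(u,w)$ in a Zariski dense subset of $\CC^2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{move} to bases of $\Adj^G$ and of the $J_c^G$, $c\in\mathcal Q$, as Corollary \ref{compare} permits. For general $w$ and then general $u$, the form $G'=G_{u,w}$ satisfies $\Adj^G\subset\Adj^{G'}$ and $J_c^G\subset J_c^{G'}$ for all $c\in\mathcal Q$. One more application of the lemma will make one of these inclusions strict.

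Suppose first that there are $c<1$ and $H\in J_c(e)\setminus J_c^G$. Put $c_0=c_G(H)\le c$. Then $c_0\in\mathcal Q$, $H\in J_{c_0}(e)$ and $H\notin J_{c_0}^G$. Lemma \ref{move}(i) gives $H\in J_{c_0}^{G'}$.

Otherwise there is $H\in\Adj(e)\setminus\Adj^G$. For every $c<1$ we have $H\in J_c(e)=J_c^G$, so $c_G(H)\ge1$. Lemma \ref{move}(ii) gives $H\in\Adj^{G'}$.
\end{proof}

It remains to see that small integers $u$ and $w$ suffice.

\begin{lem}\label{special}
There is an absolute integer constant $C_0$ with the following property. For every smooth $G$ with integer coefficients, there is a nonzero $\Delta\in\QQ[u,w]$ of degree at most $D^{C_0n}$ such that, on the set $\{\Delta\ne0\}\subset\CC^2$, the form $G_{u,w}$ is smooth and $\Pi(G_{u,w})$ is constant.
\end{lem}

\begin{proof}
By Macaulay's criterion, a form of degree $D$ is smooth if and only if its partial derivatives generate all forms of degree $(n+1)(D-2)+1$. This is a maximal rank condition on a matrix of size $D^{O(n)}$. It holds for $G_{u,w}$ at $u=0$, so some maximal minor is a nonzero polynomial in $(u,w)$.

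Run Steps 1 to 4 of Algorithm 1 on $G_{u,w}$ over the field $K=\QQ(u,w)$, embedded in $\CC$. As in the proof of Proposition \ref{algo1}, every quantity is a quotient of polynomials of degree $D^{O(n)}$ in $(u,w,t)$. The coefficients found in Step 4 lie in $O$, so we may write them with denominators that are nonzero at $t=0$. Let $\Delta_0$ be the product of
\begin{itemize}
\item the Macaulay minor above;
\item one nonzero coefficient, with respect to $t$, of the determinant $q$ of Step 1;
\item one nonzero coefficient, with respect to $t$, of the numerator of a nonzero maximal minor of the coordinate matrix of $\xi$;
\item the values at $t=0$ of the denominators of Step 4.
\end{itemize}
Specialize $(u,w)$ at a point where $\Delta_0\ne0$. The rank of the relations (\ref{relations}) cannot increase, so the basis of Step 1 still gives a basis of $\mathcal H$. The $\xi_i$ remain independent elements of $\Lambda$. By Step 4 they span an $O$-module that is stable under $\theta$ and contains the $\psi_H$. So they remain a basis of $\Lambda$, and $R$ and $\iota$ specialize correctly.

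By Proposition \ref{residue}, the characteristic polynomial of $R$ has rational coefficients at every such point. A rational function which takes only rational values on a Zariski open subset of $\CC^2$ is constant. So the polynomials $\beta$ of (\ref{beta}) do not depend on the point. For each nonzero matrix $\beta(R)\circ\iota$, multiply $\Delta_0$ by the numerator of one nonzero minor of the largest size. Off the resulting polynomial $\Delta$, all the ranks are constant, and so is the score. The degree of $\Delta$ is $D^{O(n)}$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S6}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\noindent\textbf{Algorithm 2 (adjoints and multiplier ideals).}

\noindent\textbf{Input:} A form $F\in\ZZ[x_0,\dots,x_n]$ of degree $d$.

\noindent\textbf{Output:} The jumping numbers in $(0,1)$, generators of the ideals $J_c$ for $0<c<1$ and, if $F$ is square-free, generators of $\Adj$.

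\begin{itemize}
\item Step 1. Set $G=x_0^D+\dots+x_n^D$ and compute $\Pi(G)$ with Algorithm 1.
\item Step 2. For all integers $0\le u,w\le D^{C_0n}$ such that $G_{u,w}$ is smooth, compute $\Pi(G_{u,w})$. If one of these scores exceeds $\Pi(G)$, replace $G$ by that form and repeat Step 2.
\item Step 3. Take $\Adj(e)=\Adj^G$ and $J_c(e)=J_c^G$. Return the values $c<1$ at which $J_c^G$ changes, and bases of the parts of degree at most $d$ given by Lemma \ref{onedegree}.
\end{itemize}

\begin{prop}[Proof of Theorems \ref{T1} and \ref{T2}]
Algorithm 2 is deterministic and correct, and runs in time $(d+n)^{O(n)}h^{O(1)}$.
\end{prop}

\begin{proof}
Suppose that the current form $G$ is not good. By Corollary \ref{improve}, the constant value of the score in Lemma \ref{special} exceeds $\Pi(G)$. The grid of Step 2 contains a point where $\Delta\ne0$, so Step 2 replaces $G$. Hence $G$ is good when Step 3 is reached. By Lemma \ref{onedegree}, the ideals are determined by their parts of degree $e$, and the output is correct.

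The score increases at each replacement, so there are $D^{O(n)}$ rounds. Each round makes $D^{O(n)}$ smoothness tests, by Macaulay's criterion, and as many calls to Algorithm 1. Every form that occurs is the Fermat form plus $D^{O(n)}$ terms $u\ell_w^D$ with $u,w\le D^{C_0n}$. So its coefficients have $(nD)^{O(1)}$ bits. Proposition \ref{algo1} and the inequality $D\le2d+n$ give the cost.

The remaining assertions of the two theorems follow. The hypersurface $X$ is normal with rational singularities exactly when $1\in\Adj(0)$. The log canonical threshold is the least jumping number in $(0,1)$, or $1$ if there is none. The jumping numbers in $(0,1)$ lie in $\mathcal Q$, so their denominators are at most $2\mu^2\le2(2d+n)^{2n}$. The others are integers or differ from these by integers.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C4}}

\begin{prop}[Proof of Theorem \ref{T3}]
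Put $M_j=\Adj(d-n-1+j)$ for $1\le j\le n$, and $M_{n+1}=\Adj(d)/\CC F$. Let $V=\CC^{n+1}$ and consider the complex
\[
0\longrightarrow V\otimes M_1\longrightarrow\textstyle\bigwedge^2V\otimes M_2\longrightarrow\cdots\longrightarrow\bigwedge^{n+1}V\otimes M_{n+1}\longrightarrow0,
\]
whose differential is the exterior product with $(x_0,\dots,x_n)$. For $0\le p\le n-1$, its cohomology at the term of index $j=n-p$ has dimension $h^{p,0}(\wt X)$. These dimensions are computable in time $(d+n)^{O(n)}h^{O(1)}$.
\end{prop}

\begin{proof}
Since $n\ge2$, line bundles on $\PP^n$ have no $H^1$, and (\ref{adjseq}) gives $M_j=H^0(\wt X,\omega(j))$. The sections $x_0,\dots,x_n$ have no common zero on $\wt X$. So the Koszul complex
\[
0\longrightarrow\omega_{\wt X}\longrightarrow V\otimes\omega(1)\longrightarrow\cdots\longrightarrow\textstyle\bigwedge^{n+1}V\otimes\omega(n+1)\longrightarrow0
\]
is exact. By (\ref{van}) it is an acyclic resolution of $\omega_{\wt X}$. The cohomology of our complex at index $j$ is therefore $H^{j-1}(\wt X,\omega_{\wt X})$. For $j=n-p$, Serre duality and Hodge symmetry give its dimension as $h^p(\OO_{\wt X})=h^{p,0}(\wt X)$.

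Algorithm 2 provides rational bases of all the $M_j$. It remains to compute ranks of rational matrices of size at most $2^{n+1}\binom{d+n}{n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The algorithm of Chistov and Grigoriev \cite{Ch1,Gr} finds the $\QQ$-irreducible components of the variety in time $d^{O(N^2)}L^{O(1)}$. For each component, of dimension $r$, it presents the function field as $\QQ(t_1,\dots,t_r)[z]/(\Phi)$, where $\Phi$ is a polynomial of degree $d^{O(N)}$. If $r=0$, the only number to compute is $\deg\Phi$. Otherwise the component is birational to the hypersurface $\Phi=0$ in $\PP^{r+1}$. The numbers $h^{p,0}$ are birational invariants of smooth projective varieties, so Theorem \ref{T3} applies with $n=r+1\le N+1$.
\end{proof}

\section{Conclusion}\label{S7}

The adjoints of a hypersurface are defined through a resolution of its singularities, but they can be computed without one, in time $(d+n)^{O(n)}h^{O(1)}$. All that is needed is the residue of the Gauss--Manin connection of one well chosen pencil. The eigenvalues of this residue give the multiplier ideals, and its Jordan blocks at the eigenvalue $1/k$ single out the adjoints.

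Two questions remain open. The first is whether the exponent can be brought down far enough to make the method practical. The second is whether the plurigenera can also be computed in singly exponential time. Periods do not seem to detect the regularity of pluricanonical forms, so another idea is probably needed there.

\end{document}
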